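# True Photonic Band Gaps in Penrose Networks without Anti-Resonant Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the network of equal one-dimensional waveguides built on any Penrose rhombus tiling has true photonic band gaps. They adjoin the quarter-wave frequency on both sides, and that frequency itself carries a flat band of confined states. The network has no triangular or other odd loops, so anti-resonance of the fundamental loop is not necessary for a gap. The gaps survive arbitrary errors of 1% in the segment lengths. The same argument shows that the nearest-neighbor tight-binding model on the Penrose tiling has no spectrum in $0<|E|<1/10$. This band-center gap has been seen numerically since the 1980s but, to our knowledge, had not been proved.

## I. Introduction

A photonic band gap (PBG) is a range of frequencies in which a medium supports no waves. In a crystal, the Floquet-Bloch theorem reduces the existence of a gap to a problem on one cell. A quasi-crystal allows no such reduction. Its gaps are usually inferred from finite samples, which may contain boundary states and may miss rare local patterns.

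Networks of one-dimensional waveguides are a convenient setting for this problem [1]. Cheung, Chan, Zhang and Chan [2] examined ten periodic and quasi-periodic networks. They concluded that a gap occurs only when the fundamental loop has an anti-resonance, as a triangle does, and that the anti-resonance fixes its position. Their Penrose network showed a gap in a small sample, but localized states appeared inside it in a larger one. They suggested that it might keep shrinking with sample size, and classified this network as gapless.

A related question is open for the tight-binding model on the same graph. Kohmoto and Sutherland [3] found confined states at zero energy. Arai *et al.* [4] identified six types of them, together with "forbidden" sites where they vanish. Their fraction is $81-50\tau$, where $\tau=(1+\sqrt5)/2$. This fraction and the associated domain structure were analyzed in Refs. [5–8]. Diagonalization of finite patches indicates that the level is separated from the remaining spectrum by about $0.17$ times the hopping [5,9]. Counting zero modes does not establish this separation, because the domains are arbitrarily large and are coupled at nonzero energy. Hege, Moscolari and Teufel [10] gave a general computer-assisted method for certifying gaps and applied it to the Ammann-Beenker tiling. We know of no proof of the Penrose gap by that or any other method.

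In this work we prove that the gap exists in both models, with explicit widths, for every Penrose tiling. We use a division into allowed and forbidden sites and the resulting block form of the Hamiltonian. These ideas come from Refs. [4–7]. The new ingredient is a lower bound on the relevant Schur complement that is uniform over domains of all sizes. It reduces to a few matrices of order at most five. Section II states the results, describes the network and treats the confined states. Section III proves the bound on the gaps. Section IV discusses the consequences.

## II. Confined States in Penrose Networks

Place a waveguide of length $\ell$ and wave speed $c$ on each edge of a Penrose rhombus tiling. The wave is continuous at each node, and its outgoing derivatives there sum to zero. Let $A$ be the adjacency matrix and $Z$ the diagonal matrix of coordination numbers. For $\sin(\omega\ell/c)\ne0$, the network equation is

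$$A\varphi=\lambda Z\varphi,\qquad \lambda=\cos(\omega\ell/c).\tag{1}$$

Such a frequency belongs to the spectrum of the infinite network if and only if $\lambda$ belongs to the spectrum of $Z^{-1}A$ [11].

**Theorem.** *For every Penrose rhombus tiling:*

*(a) The only spectral point of $Z^{-1}A$ in $(-1/30,1/30)$ is $0$. The only spectral point of $A$ in $(-1/10,1/10)$ is $0$.*

*(b) For each integer $n\ge0$, the network has no spectrum in*

$$0<\left|\omega\ell/c-(n+\tfrac12)\pi\right|<\arcsin(1/30).\tag{2}$$

*(c) The kernel of $A$ is the closed span of states whose supports have uniformly bounded diameter. Its dimension per node is $81-50\tau$.*

*(d) Both gaps with $n=0$ remain open if every segment length is changed arbitrarily by at most 1%.*

The fraction in (c) is the known one, which we recover along the way.

### The tiling

We use de Bruijn's marking [12]. Each rhombus has two double-arrow edges, which we call *spokes*. They meet at its *pole*. The opposite corner is its *tip*, and the other two corners are its *sides*. We call the single-arrow edges *arrows*. In a thick rhombus the tip has angle $72^\circ$ and the arrows run from the tip to the sides. In a thin rhombus the tip has angle $144^\circ$ and the arrows run from the sides to the tip.

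The eight vertex types [12] can be grouped as follows.

- A **pole** is the pole of every rhombus around it. These rhombi form a *hexagon* (one thick, two thin), a *boat* (three thick, one thin) or a *star* (five thick).
- A **D vertex** is the tip of one thin rhombus and a side of two thick rhombi that share a spoke.
- A **J vertex** is, in cyclic order, a thick side, a thick side, a thin side, a thick tip and a thin side. It has one incoming arrow, between the two thick sides, as well as two spokes and two outgoing arrows.
- A **hub** (types S3, S4, S5) has five outgoing arrows. Each sector between consecutive arrows holds either a thick tip or the sides of two thin rhombi that share a spoke.

Cut each rhombus along its tip-pole diagonal. Write $[t,v,s]$ for a thick half and $\langle w,u,s\rangle$ for a thin half, in the order tip, side, pole. Every Penrose tiling is the subdivision of a Penrose tiling with edges $\tau$ times longer [12,13]. The rule is

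$$[t,v,s]\to[s,m,v],\ [m,n,t],\ \langle n,m,v\rangle;\qquad
\langle w,u,s\rangle\to[s,n,u],\ \langle n,s,w\rangle .\tag{3}$$

Here $n$ lies on the arrow, one new edge length from its tail. The point $m$ lies on the long diagonal, one new edge length from the pole. Applying the rule twice gives

$$\begin{aligned}
[t,v,s]\to{}&[v,j,k],\,[j,r,s],\,[t,p,q],\,[p,d,k],\,[v,d,k],\,
\langle r,j,k\rangle,\,\langle d,p,q\rangle,\,\langle d,v,q\rangle,\\
\langle w,u,s\rangle\to{}&[u,j,q],\,[j,g,s],\,[w,g,s],\,
\langle g,j,q\rangle,\,\langle g,w,q\rangle .
\end{aligned}\tag{4}$$

We describe the network through the *parent* tiling, with edges $\tau^2$ times longer, from which Eq. (4) produces it. **From now on, rhombi, arrows, spokes and vertex types refer to the parent.** The nodes of the network are:

- the parent vertices;
- one node $q$ per arrow and one node $j$ per spoke;
- nodes $p,k,r$ on the diagonal of each thick rhombus, and one node $d$ in each of its halves;
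- one node $g$ in each half of each thin rhombus.

In each triple on the right of Eq. (4), the middle entry is joined to the other two. The segments are therefore

$$\begin{aligned}
\text{thick half: }&\ vj,\ jk,\ jr,\ rs,\ tp,\ pq,\ pd,\ dk,\ vd,\ vq;\\
\text{thin half: }&\ uj,\ jq,\ jg,\ gs,\ wg,\ wq.
\end{aligned}\tag{5}$$

The coordination numbers in the network are 3 for $q,d,g,r$; 4 for $k$; 5 for $p,j$, poles and hubs; 6 for J vertices; and 7 for D vertices.

We need to know how the parent tiles meet. The vertex list gives the following facts.

- The arrow entering a J vertex starts at a hub, since its tail is the tip of two thick rhombi.
- In a hexagon, each thin rhombus has one hub side and one J side. The thick rhombus has a hub tip.
- In a boat, the two spokes of the thin rhombus end at J vertices and the two inner spokes end at D vertices. The two outer thick rhombi have hub tips.

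We call a thick rhombus with a J tip a *fan*. Each of its two arrows borders a thin rhombus of a hexagon or boat. Each hexagon and each boat touches two fans in this way.

The parent is itself obtained by Eq. (4). In that description its hexagons have poles $q$, its boats have poles $k$, and its stars have poles $s$.

The middle rhombus of a boat consists of two halves $[p,d,k]$. Its tip $p$ is also a thick side, so this rhombus is a fan. Its sides $d$ are thin tips of hexagons.

A star consists of halves $[j,r,s]$, $[j,g,s]$ and $[w,g,s]$. The tips $j$ are J vertices and the tips $w$ are hubs. The sides $r$ are thin tips of boats, and every boat occurs once in this way. The sides $g$ are thin tips of hexagons.

The three possible surroundings of $s$ thus give three kinds of star. List the five sides of a star cyclically as B (boat tip) or H (hexagon tip). Write a dash for a fan and a bar for a rhombus with a hub tip. The three kinds are

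$$\mathrm{B-B-B-B-B-}\,,\qquad \mathrm{H-B-B-B-H}\,|\,,\qquad \mathrm{H-B-H}\,|\,\mathrm{H-H}\,|\,.\tag{6}$$

### The two classes of nodes

Let $M$ consist of all nodes $q,d,g$, all hubs, the nodes $r$ of hexagons and boats, and the pole and five nodes $j$ of every star. Let $O$ be the complement. By Eq. (5), no two nodes of $M$ are adjacent. Hence

$$A=\begin{pmatrix}0&B\\B^T&C\end{pmatrix}\quad\text{on }\ell^2(M)\oplus\ell^2(O).\tag{7}$$

Let $f$ be a real function on $O$. We use the name of a node for the value of $f$ there. The entries of $Bf$ fall into five groups, and each node of $M$ belongs to exactly one group. Cyclic indices are taken modulo 5.

**Hub.** Let $v_i$ be the heads of its arrows. In the sector between $v_i$ and $v_{i+1}$, set $(a_i,b_i)=(p,k)$ for a thick rhombus. For two thin rhombi, set $(a_i,b_i)=(j,s)$, using their common spoke and pole. The entries are

$$v_i+a_{i-1}+a_i,\qquad v_i+a_i+b_i,\qquad v_{i+1}+a_i+b_i,\qquad \sum_i a_i.\tag{8}$$

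**Fan** with sides $w,w'$:

$$w+p+k,\qquad w'+p+k.\tag{9}$$

**Hexagon.** For $i=1,2$, let $w_i$ be a thin tip, $j_i$ the node on the spoke to the adjacent J vertex, and $p_i$ the node $p$ of the fan at that vertex. The entries are

$$j_1+j_2+s,\qquad w_i+j_i+s,\qquad w_i+j_i+p_i.\tag{10}$$

**Boat.** Number the spokes consecutively, with $j_1,j_4$ on the thin rhombus. Let $w$ be the thin tip, and let $p,p'$ belong to the two adjacent fans. The entries are

$$\begin{gathered}
j_1+j_2+s,\qquad j_2+j_3+s,\qquad j_3+j_4+s,\\
w+j_1+s,\qquad w+j_4+s,\qquad w+j_1+p,\qquad w+j_4+p'.
\end{gathered}\tag{11}$$

**Star.** Let rhombus $i$ lie between the sides $w_i$ and $w_{i+1}$. The entries are

$$\sum_i r_i,\qquad \zeta_i+r_{i-1}+r_i,\qquad\text{where }\ \zeta_i=w_i+k_{i-1}+k_i.\tag{12}$$

### Local inversion

Suppose that these entries vanish. We show that $f$ vanishes, using a bounded neighborhood of each node.

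At a hub, the middle two entries of Eq. (8) make all $v_i$ equal. Summing the first entries gives $5v_i=0$. The relations $a_{i-1}+a_i=0$ on an odd cycle then give $a_i=0$, and so $b_i=0$. In particular, $f$ vanishes at every J vertex and at the pole and thin tips of every hexagon. Equation (10) now gives $j_i=p_i=0$.

In a boat, Eq. (11) gives

$$j_1=j_2=j_3=j_4=w,\qquad s=p=p'=-2w.$$

In the second and third stars of Eq. (6), zero therefore propagates from the hexagons through all the boats. In the first star, the five values $w$ are equal, and Eq. (9) gives $k=w$. Summing Eq. (12) then gives $15w=0$.

Finally, Eq. (9) gives $k=0$ in every fan. Equation (12) reduces to $r_{i-1}+r_i=0$, so $r_i=0$.

Thus each value of $f$ is a linear combination of entries of $Bf$ within a fixed distance. Only finitely many local patterns occur, so there is a bounded operator $L$ of finite range with

$$LB=1.\tag{13}$$

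Equations (7) and (13) give $\ker A=\ker B^T\subset\ell^2(M)$. The operator $1-L^TB^T$ maps into this kernel and is the identity on it. Its columns are the states required in part (c).

The orthogonal projection onto the kernel is $1-B(B^TB)^{-1}B^T$. By Eq. (13), the inverse is a norm limit of polynomials in $B^TB$. Penrose tilings have uniform patch frequencies, so the trace per node exists and is cyclic on these operators. The dimension per node is consequently $n_M-n_O=2n_M-1$, where $n_M$ and $n_O$ are the fractions of nodes in the two classes.

Rule (3) multiplies the vertex density by $\tau^2$. It turns non-poles into poles, poles into hubs, and hubs into star poles. The frequencies of poles, hubs and star poles are therefore $1$, $\tau^{-2}$ and $\tau^{-4}$, each divided by $1+\tau^2$. The last two sum to $\tau^{-4}$.

Per parent vertex there are $\tau^4$ nodes, including one $q$, two of type $d$ or $g$, and $\tau^{-1}$ of type $r$. In each star, $M$ contains six nodes in place of five nodes $r$. Hence

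$$n_M=\tau^{-4}\left(3+\tau^{-1}+\tau^{-4}\right)=41-25\tau,\qquad 2n_M-1=81-50\tau.\tag{14}$$

This proves (c). In particular, $0$ is an eigenvalue.

## III. PBGs in Penrose Networks

For $\lambda\neq0$, the operator $A-\lambda Z$ is invertible exactly when its Schur complement

$$S(\lambda)=\lambda^{-1}B^TZ_M^{-1}B+C-\lambda Z_O\tag{15}$$

is invertible. Equation (13) makes $S(\lambda)$ strictly positive for small $\lambda>0$. The network is bipartite, so its spectrum is symmetric in $\lambda$. This already proves that the gaps exist.

To obtain their width, we show that $\Theta=30\langle f,S(1/30)f\rangle$ is nonnegative. Explicitly,

$$\Theta=300\sum(\text{3-term entries})^2+180\sum(\text{5-term entries})^2
+60\sum_{\{x,y\}}f(x)f(y)-\sum_{x\in O}Z_xf(x)^2.\tag{16}$$

The entries are those of Eqs. (8)–(12), and $\{x,y\}$ runs over segments with both ends in $O$. By Eq. (5), these segments are of three kinds:

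- $j$–$k$ in a hexagon or boat;
- from $j$ in a hexagon or boat to the D or J vertex ending its spoke;
- from $p$ in a fan to its tip.

It suffices to treat finitely supported $f$. In the Fourier transforms below, $n=0,\pm1,\pm2$ and $\gamma=2\cos(\pi n/5)$. We absorb the half-step phase into the amplitudes on arrows or spokes.

### Step 1: hubs

The weighted squares of Eq. (8) sum to at least

$$\sum_i\left(88v_i^2+66b_i^2+5a_i^2\right).\tag{17}$$

Indeed, in mode $n$ the difference has the following matrix in $(v,b,a)$:

$$\begin{pmatrix}812&300\gamma&600\gamma\\300\gamma&534&600\\600\gamma&600&595+300\gamma^2+900\delta_{n0}\end{pmatrix}.$$

Its second leading minor is $433608-90000\gamma^2>0$. Its determinant is $1093560$ for $n=0$. For $n\neq0$, the identity $\gamma^4=3\gamma^2-1$ reduces the determinant to $19292400\gamma^2-7323240$. This is positive because $\gamma^2\ge\tau^{-2}>0.38$.

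Every J vertex and every thin tip of a hexagon receives exactly one arrow from a hub. Subtracting the terms $Z_xf(x)^2$ from Eq. (17) therefore cancels the $a_i^2$ and leaves:

- $82u^2$ at each J vertex $u$;
- $81w^2$ at each thin tip of a hexagon;
- $61s^2$ at each pole of a hexagon;
- $62k^2$ in each thick rhombus with a hub tip.

### Step 2: segments inside $O$

At a J vertex $u$ with spoke nodes $j,j'$ and fan node $p$,

$$82u^2+60u(j+j'+p)\ge-11(j+j'+p)^2\ge-\tfrac{11}2(2j+p)^2-\tfrac{11}2(2j'+p)^2.\tag{18}$$

In a thick rhombus with a hub tip that lies in a hexagon or boat,

$$62k^2+60k(j+j')\ge-15(j+j')^2.\tag{19}$$

The only segment terms still unused belong to the middle fans of boats. For such a fan with sides $w,w'$, they are

$$60\left[j_2(k+w)+j_3(k+w')\right].\tag{20}$$

### Step 3: stars

We claim that

$$\begin{aligned}
&180\Big(\sum r_i\Big)^2+180\sum(\zeta_i+r_{i-1}+r_i)^2-3\sum r_i^2\\
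&\qquad\ge19.97\Big(\sum\zeta_i\Big)^2-7\sum(w_i-w_{i+1})^2-5\sum k_i^2.
\end{aligned}\tag{21}$$

Minimize the left side over $r$ in each Fourier mode. Mode $0$ gives

$$\tfrac15\left(180-\frac{360^2}{1617}\right)\Big(\sum\zeta_i\Big)^2\ge19.97\Big(\sum\zeta_i\Big)^2.$$

Each other mode gives $-540|w+\gamma k|^2/(180\gamma^2-3)$. By the Cauchy-Schwarz inequality, its magnitude is at most $7(4-\gamma^2)|w|^2+5|k|^2$ times

$$\frac{540}{180\gamma^2-3}\left(\frac1{7(4-\gamma^2)}+\frac{\gamma^2}5\right).$$

This factor is below $0.73$ for $n=\pm1$ and below $0.96$ for $n=\pm2$. Since $4-\gamma^2$ is the Fourier multiplier of $\sum(w_i-w_{i+1})^2$, Eq. (21) follows.

In a star rhombus with a hub tip, Eq. (21) reduces $62k^2$ to $57k^2$. For that rhombus we also use

$$-7(w-w')^2\ge-14w^2-14w'^2.\tag{22}$$

Both of its sides are thin tips of hexagons, by Eq. (6).

### Step 4: fans

Put

$$\rho=k+p+\tfrac12(w+w'),\qquad \chi(w,p)=5(w+p)^2+\tfrac52p^2.$$

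The weighted squares of Eq. (9) sum to $600\rho^2+150(w-w')^2$. Also,

$$9k^2\le90\rho^2+10\left(p+\tfrac12(w+w')\right)^2\le90\rho^2+5(w+p)^2+5(w'+p)^2.$$

Therefore

$$\begin{aligned}
&300\left[(w+p+k)^2+(w'+p+k)^2\right]-9k^2-5p^2\\
&\qquad\ge510\rho^2+150(w-w')^2-\chi(w,p)-\chi(w',p).
\end{aligned}\tag{23}$$

The term $9k^2$ covers both $Z_kk^2=4k^2$ and the $5k^2$ in Eq. (21). We assign each $\chi$ to the hexagon or boat on the corresponding side of the fan.

For a fan in a star, $150(w-w')^2$ covers the difference term of Eq. (21). We retain $510\rho^2$.

The middle fan of a boat touches two hexagons. Step 5 will supply $26p^2$ from each of them. Expression (20) equals

$$60(j_2+j_3)(\rho-p)+30(j_2-j_3)(w-w').$$

Adding $510\rho^2+150(w-w')^2+52p^2$ and completing squares gives at least

$$-\tfrac{77}4(j_2+j_3)^2-\tfrac32(j_2-j_3)^2,\tag{24}$$

because $900(1/510+1/52)<77/4$. We assign these terms to the boat containing the fan.

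### Step 5: hexagons and boats

The terms now belonging to a hexagon are

$$\begin{aligned}
\mathcal H={}&300\sum[\text{entries of (10)}]^2+61s^2-15(j_1+j_2)^2\\
&+\sum_{i=1}^2\left[81w_i^2-5j_i^2-\tfrac{11}2(2j_i+p_i)^2-\chi(w_i,p_i)\right].
\end{aligned}$$

Those belonging to a boat are

$$\begin{aligned}
\mathcal B={}&300\sum[\text{entries of (11)}]^2-5s^2-7w^2-5\sum_{i=1}^4j_i^2\\
&-15(j_1+j_2)^2-15(j_3+j_4)^2-\tfrac{77}4(j_2+j_3)^2-\tfrac32(j_2-j_3)^2\\
&-\tfrac{11}2(2j_1+p)^2-\tfrac{11}2(2j_4+p')^2-\chi(w,p)-\chi(w,p').
\end{aligned}$$

With $\sigma=w+(p+p')/5$, we claim that

$$\mathcal H\ge\sum_{i=1}^2\left(14w_i^2+26p_i^2\right),\tag{25}$$

$$\mathcal B\ge200\sigma^2+46.5(p^2+p'^2)-185pp'.\tag{26}$$

In each case the difference of the two sides is mirror symmetric. It splits into an even part, where mirror partners are equal, and an odd part, where they are opposite.

For Eq. (25), the matrices in $(j_1,s,w_1,p_1)$ and $(j_1,w_1,p_1)$ are

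$$\begin{pmatrix}2286&1200&1200&578\\1200&961&600&0\\1200&600&1324&590\\578&0&590&522\end{pmatrix},\qquad
\begin{pmatrix}1146&1200&578\\1200&1324&590\\578&590&522\end{pmatrix}.$$

For Eq. (26), the matrices in $(j_2,j_1,s,w,p)$ and $(j_2,j_1,p)$ are

$$\begin{pmatrix}1683&570&1200&0&0\\570&1716&1200&1200&578\\1200&1200&1495&600&0\\0&1200&600&983&510\\0&578&0&510&634\end{pmatrix},\qquad
\begin{pmatrix}554&570&0\\570&1716&578\\0&578&296\end{pmatrix}.$$

Table I lists the successive pivots of Gaussian elimination. All are positive, which proves both claims.

**Table I.** Exact pivots, rounded to two decimals.

| Matrix | Pivots |
|---|---|
| Hexagon, even | 2286, 331.08, 691.37, 0.65 |
| Hexagon, odd | 1146, 67.46, 227.04 |
| Boat, even | 1683, 1522.95, 225.86, 34.63, 0.48 |
| Boat, odd | 554, 1129.54, 0.23 |

Each thin tip of a hexagon is a side of either the middle fan of a boat or a fan in a star. In the first case, its term $26p^2$ is the one used in Eq. (24). In the second case, its term $14w^2$ cancels its share of Eq. (22), and $26p^2$ remains.

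### Step 6: summing around a star

Every term of Eq. (16) has now been accounted for. We have $\Theta\ge\sum_{\text{stars}}R$, where

$$\begin{aligned}
R={}&19.97\Big(\sum\zeta_i\Big)^2+510\sum_{\text{fans}}\rho^2+57\sum_{\text{hub tips}}k^2+200\sum_{\mathrm B}\sigma^2\\
&+\sum_{\mathrm B}\left[46.5(p^2+p'^2)-185pp'\right]+26\sum_{\mathrm H}p^2.
\end{aligned}\tag{27}$$

The symbols B and H refer to the sides in Eq. (6). Each B borders two fans of the star, and each H borders one. Substituting $2k=2\rho-2p-w-w'$ for the fans in $\sum\zeta_i=\sum w_i+2\sum k_i$ gives

$$\Lambda:=2\sum_{\text{fans}}p-\tfrac15\sum_{\mathrm B}(p+p')
=-\sum\zeta_i+2\sum_{\text{fans}}\rho+2\sum_{\text{hub tips}}k-\sum_{\mathrm B}\sigma.$$

By the Cauchy-Schwarz inequality, the first line of Eq. (27) is at least $\Lambda^2/\beta$, with

$$\beta=\frac1{19.97}+\frac{4N_f}{510}+\frac{4N_h}{57}+\frac{N_b}{200}.$$

Here $N_f$, $N_h$ and $N_b$ count the fans, hub tips and boats. There are three cases.

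**Five boats.** Here $(N_f,N_h,N_b)=(5,0,5)$, so $\beta<1/8$ and $\Lambda=1.6\sum p_i$. Hence

$$R\ge20.48\Big(\sum p_i\Big)^2+93\sum p_i^2-185\sum p_ip_{i+1}.$$

The eigenvalue for $n=0$ is $10.4$. The others are $93-185\cos(2\pi n/5)>35$.

**Three boats.** Here $(N_f,N_h,N_b)=(4,1,3)$, so $\beta=0.16662\ldots<1/6$. With the fans numbered consecutively, $\Lambda=1.8(p_1+p_4)+1.6(p_2+p_3)$ and

$$R\ge6\Lambda^2+72.5(p_1^2+p_4^2)+93(p_2^2+p_3^2)-185(p_1p_2+p_2p_3+p_3p_4).$$

The even and odd matrices in $(p_1,p_2)$ are

$$\begin{pmatrix}222.76&-115.88\\-115.88&62.44\end{pmatrix},\qquad
\begin{pmatrix}145&-185\\-185&371\end{pmatrix}.$$

Their determinants are $480.96$ and $19570$, so both are positive definite.

**One boat.** Here $(N_f,N_h,N_b)=(3,2,1)$, so $\beta<2/9$. Let $p_1,p_2$ belong to the fans next to the boat. Then $\Lambda=1.8(p_1+p_2)+2p_3$ and

$$R\ge4.5\Lambda^2+72.5(p_1^2+p_2^2)-185p_1p_2+52p_3^2.$$

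The odd part is $330p_1^2$. The even part is $18.32p_1^2+64.8p_1p_3+70p_3^2$, whose matrix has determinant $232.64>0$.

Thus $R\ge0$ in every case, and $S(1/30)\ge0$.

### Completion of the proof

For $0<\lambda<1/30$, Eq. (15) and $Z\ge3$ give

$$S(\lambda)\ge S(1/30)+3(1/30-\lambda)>0.$$

Hence $\lambda$ is not in the spectrum of $Z^{-1}A$. For $0<E<1/10$, the Schur complement of $A-E$ satisfies

$$E^{-1}B^TB+C-E\ge S(E/3),$$

so $A-E$ is invertible too. Bipartite symmetry covers the negative values. This proves (a), and (b) follows from Eq. (1).

For (d), suppose that each length differs from $\ell$ by at most $\eta\ell$. Rescaling each segment identifies the form domains of the two networks. It changes the Rayleigh quotient $c^2\int|\psi'|^2/\int|\psi|^2$ by a factor between $(1+\eta)^{-2}$ and $(1-\eta)^{-2}$.

Let $(\omega_1,\omega_2)$ be a gap of the original network. Write $\psi=\psi_-+\psi_+$ using its spectral subspaces below and above the gap. If

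$$\frac{\omega_1}{1-\eta}<\omega<\frac{\omega_2}{1+\eta},\tag{28}$$

the perturbed form $c^2\int|\psi'|^2-\omega^2\int|\psi|^2$ is uniformly negative on the first subspace and uniformly positive on the second. Pairing $\psi$ with $\psi_+-\psi_-$ cancels the cross terms. The corresponding self-adjoint operator is therefore bounded away from zero, and the interval (28) is free of spectrum.

For both intervals (2) with $n=0$, we have $\omega_2/\omega_1>1.021>1.01/0.99$. So Eq. (28) is nonempty at $\eta=0.01$. This proves (d). ∎

## IV. Discussion and Conclusions

Table II compares the theorem with earlier work.

**Table II.** The band center of the Penrose models.

| Model | Earlier status | Proved here |
|---|---|---|
| Equal waveguides | Classified as gapless [2] | No spectrum for $0.2447<\omega\ell/2\pi c<0.2553$, except the flat band at $1/4$ |
| Length errors up to 1% | No result known to us | Both gaps remain open |
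| Tight-binding | Numerical gap of about $0.17$ [5,9] | Gap of at least $0.1$ on each side of $E=0$ |

Every loop of the Penrose network has even length, and its fundamental loop is the four-node loop that Ref. [2] found to have no anti-resonance. Nevertheless, the network has true gaps, and they lie at half the anti-resonant frequency of a triangle. The criterion of Ref. [2] is therefore not a necessary condition for a PBG. The mechanism found here is an independent set of nodes whose equations determine the amplitudes on all remaining nodes locally, as expressed by Eq. (13).

The localized state reported in Ref. [2] at $\omega\ell/2\pi c=0.247$ lies inside the proved gap. It cannot be a state of the infinite Penrose network. The Green function decays exponentially at that frequency, by the Combes-Thomas estimate [14]. In a patch of a perfect Penrose tiling, a wave at that frequency must therefore decay away from the boundary and the source. Enlarging the network cannot close the gap.

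Our constants are lower bounds, and we have not determined the exact gap edges. For the tight-binding model, the bound is within a factor of two of the numerical value.

In summary, every Penrose rhombus network has an isolated flat band at the quarter-wave frequency, with a true PBG of explicit width on each side. The zero-energy level of the Penrose tight-binding model is likewise isolated from the rest of its spectrum.
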